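\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\tpo{$^3{\rm P}_0$}
\newcommand\tr{{\rm tr}}
\newcommand\LS{\bm L\cdot\bm S}
\newcommand\LD{\bm L\cdot\bm D}

\begin{document}

\title{Baryon Loops: Cancellations, Bounds and Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For mesons, summing virtual decay loops over degenerate multiplets gives every
member of a multiplet the same mass shift and total width. We show that this
theorem is false for orbitally excited baryons, and derive the one that
replaces it. In any model that creates a spin-triplet pair without flipping
the valence spins, the summed loop is a spin-independent term plus a spin-orbit
term, with no spin-spin or tensor force. In the SU(3) limit it lies between
$1/2$ and $2$ times its spin-independent part, for any wavefunctions and any
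number of loop multiplets. Both constants are optimal. This brackets the bound
states produced by strong coupling to the baryon-meson continuum, to all orders
in the coupling. We also give the general form of the loop in the P-wave
baryons, and two sum rules for the spin-orbit term in the \tpo\ model.
\end{abstract}

\section*{Historical Introduction}

\subsection*{The loop problem}

The pair creation model of Micu \cite{Mic69} and Le~Yaouanc {\it et al.}
\cite{LeY73} was designed for decays $A\to BC$, but it also predicts a
self-energy $A\to BC\to A$. The 2003 review by Barnes \cite{Bar03} ends with two
qualitative expectations about these loops. Large individual loops may nearly
cancel in the sum, as in the calculations of Geiger and Isgur \cite{Gei91}.
Alternatively, strong coupling to a nearby threshold may pull a state down and
give it a large molecular component, as proposed for the D$_{s0}^*(2317)$.
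To judge either possibility one must know how different the summed loops of two
members of one multiplet can be.

\subsubsection*{Mesons: Barnes and Swanson}

For mesons this was answered by Barnes and Swanson \cite{Bar08}, who built on an
observation of T\"ornqvist. They took the loop mesons in complete degenerate
multiplets, and assumed that the pair is created in a spin triplet with the
valence spins as spectators. All members of a valence multiplet then have equal
mass shifts and equal total widths, and states of different $L$ or $S$ do not
mix. Burns \cite{Bur14} developed the angular momentum algebra of these
``non-flip, triplet'' models. They include the \tpo, flux tube and Cornell
models.

\subsubsection*{Baryons: explicit calculations}

T\"ornqvist and \.Zenczykowski \cite{Tor84,Zen86} studied baryon loops made of
ground-state hadrons, and showed that in the SU(6) limit these shift all
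ground-state baryons equally. Silvestre-Brac and Gignoux \cite{Sil91} and
Fujiwara \cite{Fuj93} found that such loops can give important spin-orbit
splittings in the P-wave baryons. Morel and Capstick \cite{Mor02} added excited
baryons to the loop, and found large changes in the P-wave splittings. Bijker
and Santopinto \cite{Bij09} studied the closure limit of the sum. Isgur
\cite{Isg00} stressed that a baryon loop contains a Z-graph as well as a closed
quark loop.

We know of no baryon counterpart of the general meson theorem, and of no bound
on how badly the cancellation can fail. Here we supply both. The main results
are Eqs.~(\ref{form}), (\ref{bound}) and (\ref{count}), and the Barnes-Swanson
theorem is their simplest special case.

\section*{A loop theorem for baryons}

\subsection*{Assumptions}

We separate orbital from spin-flavor variables. Color gives an overall constant,
and makes the light quarks within a baryon behave as bosons. The created quark
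is labelled 4 and the created antiquark 5.

Let $n$ be the number of light valence quarks that end up in the same daughter
as quark 4, and label them $1,\dots,n$. A light baryon decays as
$A(123)\to B(124)\,C(3\bar5)$, so $n=2$. A meson has $n=0$; we neglect
OZI-violating annihilation of its valence pair. A heavy baryon can have $n=0$,
1 or 2, depending on where the heavy quarks go. These alternatives are
orthogonal channels, and their contributions add.

Our first assumption is a non-flip, triplet vertex with SU(3) symmetry,
\be
V\Psi=\sqrt{n+1}\;{\cal S}\sum_{a=1}^3 (T_a\Psi)\otimes|a\rangle ,\qquad
|a\rangle=\sum_{\mu\nu}(\sigma^a)_{\mu\nu}\,|\mu\rangle_4|\bar\nu\rangle_5 .
\label{vertex}
\ee
Here $\mu,\nu$ run over the six spin-flavor states, $\sigma^a$ is the identity
in flavor, and $\cal S$ symmetrizes quarks $1,\dots,n,4$. The vector operator
$T_a$ acts on orbital variables and is proportional to the pair creation
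strength $\gamma$. For $n=2$ it commutes with the exchange of quarks 1 and 2.
It is otherwise arbitrary.

Our second assumption is that the $BC$ Hamiltonian $H$ acts only on orbital
variables, and commutes with rotations and with permutations of $1,\dots,n,4$.
The loop hadrons thus form degenerate multiplets. Any spin- and
flavor-independent potential between $B$ and $C$ is allowed. So is any
truncation to complete multiplets, since the corresponding orbital projector
can be absorbed in $T_a$.

All the quantities of interest have the form
\be
K[f]=V^\dagger f(H)\,V .
\ee
The choice $f=2\pi\delta(E-H)$ gives the width matrix, $f=(H-E)^{-1}$ gives
minus the mass shift matrix, and $f=(H-E)^{-2}$ gives the continuum norm. The
first of these functions is nonnegative, and so are the other two below
threshold. Operator relations are always meant between properly symmetrized
valence states with finite matrix elements.

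\subsection*{The sum over spins and flavors}

The summed loop has the form
\be
K=K_0+\sum_i\bm\sigma_i\cdot\bm W_i ,
\label{form}
\ee
where the sum is over light valence quarks, and the scalar $K_0$ and vectors
$\bm W_i$ act on orbital variables only.

To prove this, note that on states already symmetric in $1,\dots,n$,
\[
(n+1)\,{\cal S}=1+\sum_{i=1}^n P_i\,P_i^{\rm sf} .
\]
Here $P_i$ exchanges the orbital variables of quarks $i$ and 4, and
$P_i^{\rm sf}$ exchanges their spins and flavors. Since
\[
P_i^{\rm sf}\,|\kappa\rangle_i|b\rangle
=\sum_{\mu\nu}(\sigma^b)_{\mu\nu}\,|\mu\rangle_i|\kappa\rangle_4|\bar\nu\rangle_5 ,
\]
contraction with $\langle a|$ gives
\be
\langle a|b\rangle=6\,\delta_{ab},\qquad
\langle a|P_i^{\rm sf}|b\rangle=\sigma_i^b\sigma_i^a .
\ee
As $\cal S$ commutes with $f(H)$, we obtain
\be
K=\sum_{ab}T_a^\dagger\, f(H)
\Big[\,6\,\delta_{ab}+\sum_{i=1}^nP_i\,\sigma_i^b\sigma_i^a\Big]T_b .
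\label{master}
\ee
The first term is the closed quark loop. The others are Z-graphs, in which the
created antiquark annihilates a valence quark. Using
$\sigma^b\sigma^a=\delta_{ab}+i\epsilon_{bac}\sigma^c$ gives Eq.~(\ref{form}),
with
\be
K_0=\sum_aT_a^\dagger f(H)\Big[6+\sum_{i=1}^nP_i\Big]T_a ,\qquad
W_i^c=i\sum_{ab}\epsilon_{bac}\,T_a^\dagger f(H)P_i\,T_b .
\label{K0}
\ee
Averaging over permutations of the identical valence quarks changes no matrix
element, and puts the result in symmetric form.

\subsection*{Consequences}

For $n=0$ the spin-orbit term is absent, and we recover the Barnes-Swanson
theorem. It therefore also holds for triply heavy baryons.

For light baryons, Schur's lemma makes $K_0$ a constant $\bar K$ on each
SU(6)$\times$O(3) multiplet. The spin-orbit term is traceless, so $\bar K$ is
the multiplet average of $K$. There is no spin-spin or tensor force. Since
$\bm W_i$ is an orbital vector, $K$ does not connect states whose $L$ differs by
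two or more, and it is spin independent between $L=0$ states. Every $L=0$
multiplet thus has a common one-loop shift and a common width, whichever excited
multiplets are included in the loop. In particular, an N-$\Delta$ splitting at
order $\gamma^2$ must be inherited from symmetry breaking put into the hadron
masses or wavefunctions.

Eq.~(\ref{form}) is more general than our assumptions. If SU(3) is broken, we
count flavor among the orbital variables, and the 6 in Eq.~(\ref{master})
becomes 2. To allow quark exchange between $B$ and $C$, we count color among
them as well, and replace $(n+1){\cal S}$ by the four-quark antisymmetrizer
$1-\sum_{i=1}^3P_iP_i^{\rm spin}$. The spin algebra is unchanged. Hence
Eq.~(\ref{form}) holds for any spin-independent $q^4\bar q$ Hamiltonian, with
$K_0$ and $\bm W_i$ now depending on flavor. In what follows we return to the
original assumptions.

\section*{How badly can the cancellation fail?}

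\subsection*{A universal bound}

For any $f\ge0$, we have the operator inequality
\be
\frac1r\,K_0\;\le\;K\;\le\;r\,K_0 ,\qquad r=\frac{6+n}{6-n} .
\label{bound}
\ee
Thus $r=1$ for mesons, $r=7/5$ with one light spectator in the daughter baryon,
and $r=2$ for light baryons. The inequality holds on the entire valence space,
so it also applies to configuration-mixed states.

For the proof, collect the three states $T_b\Psi$ into one vector $\Phi$. The
$n$ Z-graphs in Eq.~(\ref{master}) have equal expectation values, so
\be
\langle\Psi|K|\Psi\rangle=\langle\Phi|f(H)(6+nP_1M)|\Phi\rangle ,\qquad
\langle\Psi|K_0|\Psi\rangle=\langle\Phi|f(H)(6+nP_1)|\Phi\rangle ,
\ee
where $M_{ab}=\sigma_1^b\sigma_1^a$. In terms of the spin-one matrices
$(j^c)_{ab}=-i\epsilon_{cab}$ acting on the index of $\Phi$,
\be
M=1+\bm j\cdot\bm\sigma_1 .
\label{M}
\ee
Its eigenvalues are $2$ and $-1$, for total spin $3/2$ and $1/2$. The Hermitian
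operators $f(H)$, $P_1$ and $M$ commute with each other, and $P_1^2=1$. On the
four joint eigenspaces of $P_1$ and $M$, the two nonnegative quadratic forms are
therefore in the ratios
\be
\frac{6+2n}{6+n},\qquad\frac{6-n}{6+n},\qquad
\frac{6-2n}{6-n},\qquad\frac{6+n}{6-n} .
\ee
For $n\le2$ the second is the smallest and the fourth is the largest. Summing
over the eigenspaces proves Eq.~(\ref{bound}).

\subsection*{The constants are optimal}

Consider the vertex $T_b=|\Omega\rangle\langle\phi_b|$, where the $\phi_b$ are
the components of a valence P-wave orbital and $\Omega$ is an $L=0$ orbital
state of the daughters. For $n=1$, couple the P-wave to the spin of quark 1 with
total $1/2$, so that $M=-1$. Choosing $\Omega$ even or odd under $P_1$ gives
$K/K_0=5/7$ or $7/5$.

For light baryons, take $\Omega$ antisymmetric in $1,2,4$, and
$\phi_b=\sqrt{2/3}\,\phi_b^\rho+\sqrt{1/3}\,\phi_b^A$. Here $\phi^\rho$ is the
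$[70,1^-]$ orbital that is odd under $1\leftrightarrow2$, and $\phi^A$ is a
$[20,1^-]$ orbital. The overlap of $\phi_b$ with each of its cyclic images is
$\frac23(-\frac12)+\frac13=0$.

Let $\chi_b$ be spin-flavor states in which quarks 1 and 2 have spin $S_{12}=1$
and antisymmetric flavor. Then $\Psi=\sum_{\rm cyclic}\sum_b\phi_b\chi_b$ is
totally symmetric, and $T_b\Psi=\Omega\chi_b$. Eq.~(\ref{master}) gives
\be
\frac{\langle K\rangle}{\langle K_0\rangle}
=\frac{6-2\,(1+\langle\bm j\cdot\bm S_{12}\rangle)}{4} .
\ee
Coupling $\bm j$ and $\bm S_{12}$ to total 0 or 2 makes this $2$ or $1/2$. No
smaller $r$ is valid for the whole class of non-flip, triplet models.

\section*{A Nonperturbative Application: Bound States from Strong Coupling}

Because Eq.~(\ref{bound}) is an operator inequality, it controls the exact
levels of the coupled-channel Hamiltonian
\be
{\cal H}=\begin{pmatrix}H_A&V^\dagger\\ V&H+\delta H\end{pmatrix} .
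\ee
The valence Hamiltonian $H_A$ is bounded below with discrete spectrum, and may
contain any spin-dependent forces. The term $\delta H$ is any symmetry breaking
in the loop with $\delta_-\le\delta H\le\delta_+$, for example hadron mass
splittings. We take $V$ to be bounded. This is the case for finitely many
valence multiplets with square-integrable vertex functions.

Let $E_{\rm th}$ be the threshold of $H$, and write $K(E)=K[(H-E)^{-1}]$. For
$E<E_{\rm th}+\delta_-$, let $N(E)$ be the number of levels of $\cal H$ below
$E$. Let $N_0(E;s,\delta)$ be the number of negative eigenvalues of
$H_A-E-sK_0(E-\delta)$. This counts the levels of a comparison model whose loop
is spin independent, with $\gamma^2\to s\gamma^2$ and thresholds raised by
$\delta$. Then
\be
N_0(E;1/r,\delta_+)\;\le\;N(E)\;\le\;N_0(E;r,\delta_-) .
\label{count}
\ee
This holds separately for each set of conserved quantum numbers.

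To see this, put $G=H+\delta H-E>0$ and complete the square. For a state with
valence part $\Psi$ and continuum part $\Xi$,
\be
\langle{\cal H}-E\rangle=
\langle\Psi|H_A-E-V^\dagger G^{-1}V|\Psi\rangle
+\big\|G^{1/2}(\Xi+G^{-1}V\Psi)\big\|^2 .
\ee
So $N(E)$ is the number of negative eigenvalues of $H_A-E-V^\dagger G^{-1}V$.
Inversion reverses the order of positive operators. Together with
Eq.~(\ref{bound}) this gives
\be
\frac1r\,K_0(E-\delta_+)\le K(E-\delta_+)\le V^\dagger G^{-1}V
\le K(E-\delta_-)\le r\,K_0(E-\delta_-) ,
\ee
and Eq.~(\ref{count}) follows from the min-max principle.

As an example, take one degenerate multiplet of light baryons lying above
threshold, with $\delta H=0$. Suppose the comparison model first binds it at
$\gamma^2=\gamma_0^2$. Then no member is bound for $\gamma^2<\gamma_0^2/2$, and
every member is bound for $\gamma^2>2\gamma_0^2$. For mesons this window
shrinks to a point. For baryons, strong coupling can bind some members and leave
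others unbound even with degenerate loop hadrons, but only inside the window.

The molecular content is constrained in the same way. For $\delta H=0$, a bound
state with valence probability $Z$ has
$(1-Z)/Z=\langle K[(H-E)^{-2}]\rangle$, evaluated in its normalized valence
part. This is within a factor $r$ of the spin-independent value at the same
energy.

\section*{New results for excited light baryons}

\subsection*{The general multiplet}

Within a multiplet of orbital angular momentum $L>0$, the possible operators
$K[f]$ with $f\ge0$ can be listed completely. We first separate the permutation
structure, in a manner similar to Pirjol and Schat \cite{Pir08}.

The mixed representation of $S_3$ has a basis $\lambda,\rho$ in which
\be
P_{12}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
P_{13}=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix},\quad
P_{23}=\frac12\begin{pmatrix}-1&-\sqrt3\\-\sqrt3&1\end{pmatrix} .
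\ee
The spin $\bm s_1=\bm\sigma_1/2$ commutes with $P_{23}$, so on this
representation it is a combination of 1 and $P_{23}$. The three transpositions
add to zero, which fixes the first coefficient in terms of the total quark spin
$\bm S$:
\be
\bm s_1=\tfrac13\bm S+\bm D\,P_{23}\qquad\hbox{(and cyclic)} .
\label{Ddef}
\ee
This defines an operator $\bm D$ on the 70-plet. For the 56- and 20-plets,
$\bm D=0$.

Next decompose the orbital states of the daughters into irreducible
representations of rotations and of the permutations of $1,2,4$, chosen to
diagonalize $f(H)$. In each one, $T$ is the product of two factors. One is the
Clebsch-Gordan map $L\otimes1\to L'$. The other is a matrix $t$, from the $S_3$
representation of $A$ to that of $B$, which commutes with $P_{12}$.

The first factor makes $T_a^\dagger T_b$ proportional to $\Pi_{ab}$, the
projector onto $L'$ in $L\otimes1$. Using Eq.~(\ref{M}), the antisymmetry of the
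matrices $\bm j$, and the projection theorem,
\be
\sum_{ab}\Pi_{ab}\,\sigma^b\sigma^a=\tr_j\big[\Pi\,(1-\bm j\cdot\bm\sigma)\big]
=\frac{2L'+1}{2L+1}\,(1-g\,\bm L\cdot\bm\sigma) .
\ee
Here $g=\langle\bm L\cdot\bm j\rangle_{L'}/L(L+1)$, so that
\be
g=-\frac1L,\quad-\frac1{L(L+1)},\quad\frac1{L+1}
\qquad\hbox{for}\qquad L'=L-1,\ L,\ L+1 .
\ee
The bracket in Eq.~(\ref{master}) thus reduces to
$2[3+P_1(1-2g\,\bm L\cdot\bm s_1)]$. On a symmetric valence state, the
spin-flavor permutation in Eq.~(\ref{Ddef}) acts as the orbital one. We find
\be
K=\sum w\,\Big[\,3+u-\tfrac23\,g\,u\;\LS-2\,g\,v\;\LD\,\Big],\qquad w\ge0 ,
\label{cone}
\ee
where the sum (or integral) runs over the irreducible components, and
\be
u=\frac{\tr(t^\dagger P_1t)}{\tr(t^\dagger t)},\qquad
v=\frac{\tr(t^\dagger P_1t\,P_{23})}{\tr(t^\dagger t)} .
\ee
In $B$, quark 4 takes the place of quark 3, so $P_1$ is represented by $P_{13}$.
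The traces are then as follows.
\[
\begin{array}{c|ccccccc}
A\to B&56\to56&56\to70&20\to70&20\to20&70\to56&70\to20&70\to70\\ \hline
u&1&-\frac12&\frac12&-1&1&-1&-\frac z2\\[2pt]
v&&&&&-\frac12&-\frac12&\frac{1-3x}4
\end{array}
\]
In the last column $t={\rm diag}(t_\lambda,t_\rho)$ is normalized to
$\tr(t^\dagger t)=1$, with $z=|t_\lambda|^2-|t_\rho|^2$ and
$x=2\,{\rm Re}\,t_\lambda^*t_\rho$. These fill the disk $x^2+z^2\le1$. Any one
term can be produced by choosing $T$ to be the corresponding map, so
Eq.~(\ref{cone}) is both necessary and sufficient.

\subsection*{The P-wave baryons}

A general SU(3)-symmetric mass matrix for the $[70,1^-]$ has nine diagonal
elements and two mixing elements. The loop supplies only three parameters,
\be
K=\bar K+\alpha\,\LS+\beta\,\LD .
\label{three}
\ee
The matrix elements, which are equivalent to those of Carlson {\it et al.}
\cite{Car99}, are given below. The signs of the off-diagonal entries are
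conventional.
\[
\begin{array}{c|cc}
\hbox{state}&\LS&\LD\\ \hline
{}^21_{1/2},\ {}^21_{3/2}&-1,\ \frac12&-\frac23,\ \frac13\\[3pt]
{}^210_{1/2},\ {}^210_{3/2}&-1,\ \frac12&\frac23,\ -\frac13\\[3pt]
({}^28,{}^48)_{1/2}&{\rm diag}(-1,-\frac52)&\frac13\ \hbox{off-diagonal}\\[3pt]
({}^28,{}^48)_{3/2}&{\rm diag}(\frac12,-1)&\frac{\sqrt{10}}6\ \hbox{off-diagonal}\\[3pt]
{}^48_{5/2}&\frac32&0
\end{array}
\]

To check these, use $\bm D=\bm s_3-\bm S/3$ in the spin-flavor state that is
even under $P_{12}$. In the spin states $\chi^\lambda$, $\chi^\rho$ and
$\chi^{3/2}$ one has $\bm s_3\to-\bm S/3$, $\bm S$ and $\bm S/3$ respectively.
The decuplet contains $\chi^\lambda$, the singlet contains $\chi^\rho$, and the
$^28$ contains both with equal weight. Since $\bm L\cdot\bm s_3$ has eigenvalues
$\frac12$ and $-1$, its squared element between $\chi^\lambda$ and $\chi^{3/2}$
is $2/9$ for $J=1/2$ and $5/9$ for $J=3/2$. Both are halved in the octet.

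Eq.~(\ref{three}) implies eight relations that are independent of the dynamics.
For example, the rotations that diagonalize the two octet blocks of $K$ obey
\be
\tan^22\theta_{3/2}=\tfrac52\,\tan^22\theta_{1/2} .
\ee

Within this multiplet the optimal form of Eq.~(\ref{bound}) is
\be
\tfrac12\,\bar K\;\le\;K\;\le\;\tfrac1{12}\big(19+\sqrt{13}\,\big)\bar K
\approx1.88\,\bar K .
\ee
It suffices to check each term of Eq.~(\ref{cone}), with $|g|\le1$. For
intermediate 56- and 20-plets, $K/\bar K-1$ equals
\[
-\tfrac14\,g\,\bm L\cdot(\tfrac23\bm S-\bm D)\qquad\hbox{and}\qquad
\tfrac12\,g\,\bm L\cdot(\tfrac23\bm S+\bm D) .
\]
By the table, both operators $\bm L\cdot(\frac23\bm S\mp\bm D)$ have norm
$(7+\sqrt{13})/6$. For intermediate 70-plets, $|u|\le\frac12$ and $|v|\le1$, so
the deviation is at most
$(\frac56+\frac43)/\frac52=\frac{13}{15}<(7+\sqrt{13})/12$. This proves the
upper bound, and the lower bound is Eq.~(\ref{bound}). A 20-plet loop with
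$L'=0$ attains the upper bound in a $J=1/2$ octet, and the lower bound in the
$^48_{5/2}$.

\subsection*{Ground-state loops}

If both loop hadrons are in their orbital ground states, parity allows only
$L'=0$ and 2. Eq.~(\ref{cone}) becomes
\be
K=K_S\Big(1+\frac X4\Big)+K_D\Big(1-\frac X8\Big),\qquad
X=\bm L\cdot\big(\tfrac23\bm S-\bm D\big) ,
\label{gs}
\ee
where the numbers $K_S$ and $K_D$ are the S- and D-wave averages. This special
case should be implicit in the SU(6) weights of Refs.~\cite{Zen86,Sil91}, and we
claim no priority for it. The eigenvalues of $X$ are
\[
\begin{array}{c|ccc}
&J=1/2&J=3/2&J=5/2\\ \hline
\hbox{singlet}&0&0&\\[2pt]
\hbox{decuplet}&-\frac43&\frac23&\\[2pt]
\hbox{octet}&\frac{-7\pm\sqrt{13}}6&\frac{-1\pm\sqrt{19}}6&1
\end{array}
\]

Near threshold the S-wave dominates, and the total widths of the two decuplets
are in the ratio $4:7$. This is an explicit counterexample to the meson theorem
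in the ordinary \tpo\ model.

If only this valence multiplet is kept, the eigenvectors of $X$ diagonalize the
self-energy at every energy. The mixing angles are then
$|\tan2\theta_{1/2}|=2/3$ and $|\tan2\theta_{3/2}|=\sqrt{10}/3$ to all orders in
$\gamma$, and the two singlets stay exactly degenerate. Any
$\Lambda(1405)$-$\Lambda(1520)$ splitting obtained from these loops must
therefore come from symmetry breaking or from mixing with other multiplets.

\section*{The mechanism behind the spin-orbit term}

In the \tpo\ model, the sum over {\it all} channels shows where the spin-orbit
force comes from. We work in a periodic box, with
\be
T_a\Psi=\gamma\,h_a(\bm p_4)\,\delta_{\bm p_4+\bm p_5,0}\;
\Psi(\bm p_1,\bm p_2,\bm p_3),\qquad \bm h(\bm p)=\bm p\,\varphi(p^2) .
\ee
The form factor $\varphi$ is real and falls rapidly, and all numerical constants
are absorbed in $\gamma$. Let $H=H'+U(\bm x_3-\bm x_5)$, where $U$ is the central
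potential that binds the meson. The operator $H'$ contains the kinetic energies
and the forces among quarks $1,2,4$, and so conserves $\bm p_5$. The spin-orbit
part $K_{\rm so}=K-K_0$ then obeys the two sum rules
\begin{align}
K_{\rm so}[1]&=0 ,\label{sr0}\\
K_{\rm so}[H]&=\frac{\gamma^2}3\sum_{i\ne j}\varphi(p_i^2)\;
\bm\sigma_i\cdot\big[\bm\nabla_iU(\bm x_i-\bm x_j)\times\bm p_i\big]\,
\varphi(p_i^2) .\label{sr1}
\end{align}
These are the zeroth and first energy moments of the spin-dependent part of
$\Gamma(E)/2\pi$, where $\Gamma(E)$ is the width matrix. The right-hand sides
involve neither the volume nor the baryon potential.

For the derivation, first replace $f(H)$ in Eq.~(\ref{master}) by any operator
that conserves $\bm p_5$. The two vertices then supply $h_a(\bm q)h_b(\bm q)$
with the same $\bm q=-\bm p_5$. This is symmetric in $a$ and $b$, so it gives no
spin-orbit term. That proves Eq.~(\ref{sr0}), and removes $H'$ from
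Eq.~(\ref{sr1}).

Now take one Fourier component $e^{i\bm k\cdot(\bm x_3-\bm x_5)}$ of $U$. The
pair is created with momenta $\bm q$ and $-\bm q$, and the antiquark is
scattered to $-\bm q-\bm k$. It can annihilate quark 1 only if
$\bm p_1=\bm q+\bm k$, and the created quark then takes the place of quark 1.
The net effect is to transfer momentum $\bm k$ from quark 1 to quark 3, with the
factor
$[\bm\sigma_1\cdot\bm h(\bm p_1-\bm k)]\,[\bm\sigma_1\cdot\bm h(\bm p_1)]$.
Summing over $\bm k$, this Z-graph is
\be
\gamma^2\varphi\,(\bm\sigma_1\cdot\bm p_1)\,U(\bm x_1-\bm x_3)\,
(\bm\sigma_1\cdot\bm p_1)\,\varphi
=\gamma^2\varphi\,\big[\bm p_1\cdot U\bm p_1
+\bm\sigma_1\cdot(\bm\nabla_1U\times\bm p_1)\big]\varphi .
\ee
There are two such graphs. Averaging over the six ordered pairs of quarks gives
Eq.~(\ref{sr1}).

The spin-orbit force thus exists only because momentum is transferred to the
created antiquark. By Eq.~(\ref{sr0}), the unweighted spin-orbit strength of the
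ground-state loops is exactly cancelled by that of the excited channels. A sum
truncated at the ground states therefore omits as much of this strength as it
keeps.

Far below threshold, the expansion $(E-H)^{-1}=1/E+H/E^2+\dots$ shows that the
leading spin-orbit mass shift is $K_{\rm so}[H]/E^2$. Apart from the form
factor, this has the structure of the Thomas precession term of pairwise scalar
confinement, and the opposite sign. Physical baryons are not in this limit,
however, and the sum rules do not fix the sign at their masses.

\section*{Future Loops: Beyond the Symmetry Limit}

These results have a definite range of validity. We have kept at most one extra
$q\bar q$ pair, so ``all orders'' refers to the coupled-channel problem in that
space. Vertices that flip a valence spin, such as transverse gluon exchange, are
not covered. The bounds on widths require degenerate loop multiplets, and should
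not be applied directly to measured widths. Eq.~(\ref{count}) does allow
physical hadron masses, but it will be weak when the spread $\delta_+-\delta_-$
is large, as it is for loops that contain pions.

Within that range, the results provide exact tests for numerical work. When its
loop multiplets are made degenerate, a one-loop calculation of the $[70,1^-]$
with a vertex of the form (\ref{vertex}) must reduce to Eq.~(\ref{three}) and
satisfy Eq.~(\ref{bound}). Whatever remains at physical masses can then be
attributed to symmetry breaking. The natural next step is to evaluate $\alpha$
and $\beta$ with enough excited channels to satisfy Eq.~(\ref{sr0}), and to learn
whether loops help to explain the small observed spin-orbit splittings of the
baryons.

\end{document}
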